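\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A short proof of Kempton's criterion for the absolute continuity of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent Kempton showed that the number of words of length $n$ which begin a $\beta$-expansion of a typical point determines whether the Bernoulli convolution is absolutely continuous, and determines its density if it is. We deduce this theorem from one counting inequality, using only Fatou's lemma and Lebesgue's differentiation theorem. A separate argument proves Kempton's conjecture that the normalised counts converge almost everywhere.\end{abstract}

\section{Introduction}
Fix $\beta\in(1,2)$, put $I_\beta:=\left[0,\frac1{\beta-1}\right]$, and define $\pi_\beta:\{0,1\}^{\mathbb N}\to I_\beta$ by
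\[
\pi_\beta(a_1a_2\cdots):=\sum_{i=1}^\infty a_i\beta^{-i}.
\]
The sequences in $\pi_\beta^{-1}(x)$ are the $\beta$-expansions of $x$. Every $x\in I_\beta$ has one, because at least one of $\beta x$ and $\beta x-1$ lies in $I_\beta$ again. We write $\mathcal N_n(x;\beta)$ for the number of words of length $n$ with which a $\beta$-expansion of $x$ can begin.

The Bernoulli convolution $\nu_\beta$ is the image under $\pi_\beta$ of the $(\frac12,\frac12)$ Bernoulli measure. It is singular when $\beta$ is a Pisot number \cite{Erdos}, and absolutely continuous for almost every $\beta$ \cite{Solomyak}. Pollicott and Weiss \cite{PW} used the growth of $\mathcal N_n(x;\beta)$ to characterise the existence of a bounded density, and Feng and Sidorov \cite{FS} studied this growth for Pisot numbers. Kempton \cite{K1} found a criterion for absolute continuity which assumes nothing about the density. It was later applied to approximation problems by Baker \cite{Baker}.

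The purpose of this note is to give a simpler proof of Kempton's criterion. We state it in section \ref{Results}, where we also compare our argument with the original one. The whole proof is in section \ref{Counting}. Section \ref{Convergence} is a supplement, not needed for the criterion, which settles Conjecture 1 of \cite{K1}.

\section{Results}\label{Results}
Put $r_n:=\frac1{(\beta-1)\beta^n}$. For a word $w\in\{0,1\}^n$ let
\[
s_w:=\sum_{i=1}^nw_i\beta^{-i},\qquad I_w:=[s_w,s_w+r_n].
\]
The map $\pi_\beta$ sends the cylinder of sequences beginning with $w$ onto $I_w$. Hence $\mathcal N_n(x;\beta)$ is the number of $w\in\{0,1\}^n$ with $x\in I_w$, and
\[
f_n(x):=(\beta-1)\left(\frac\beta2\right)^n\mathcal N_n(x;\beta)=\frac1{2^nr_n}\sum_{w\in\{0,1\}^n}\chi_{I_w}(x)
\]
has integral $1$. We regard $f_n$ as a function on $\mathbb R$ which vanishes outside $I_\beta$, and set
\[
\overline f:=\limsup_{n\to\infty}f_n,\qquad c:=\int_{I_\beta}\overline f(x)\,dx.
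\]
Here is the main theorem of \cite{K1}, in a slightly sharper form.

\begin{theorem}\label{main}
The measure $\nu_\beta$ is absolutely continuous exactly when $0<c<\infty$. When this holds, $1\le c\le2$ and the density of $\nu_\beta$ is $h_\beta=\overline f/c$. Moreover, $c\le2$ for every $\beta\in(1,2)$.
\end{theorem}

The bound $c\ge1$ and the last sentence are the additions. With the help of classical theorems of Pisot and Erd\H{o}s one can go further.

\begin{theorem}\label{conv}
Almost everywhere, $f_n\to0$ if $\nu_\beta$ is singular, and $f_n\to h_\beta$ if $\nu_\beta$ is absolutely continuous.
\end{theorem}

In particular, the boundedness assumption in \cite[Theorem 2.2]{K1}, which concerns $\liminf f_n$, can be dropped. Convergence was proved for almost every $\beta\in(1,\sqrt2)$ in \cite[Section 5]{K2}, using work of Lindenstrauss, Peres and Schlag \cite{LPS}. Since $h_\beta$ is positive almost everywhere on $I_\beta$ whenever it exists \cite{MS}, Theorem \ref{conv} also gives the growth rate.

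\begin{cor}
If $\nu_\beta$ is absolutely continuous then $\frac1n\log\mathcal N_n(x;\beta)\to\log\frac2\beta$ for almost every $x\in I_\beta$.
\end{cor}

\subsection{Comparison with the operator technique}
The only earlier proof of the criterion that we know is the one in \cite[Lemmas 3.1--3.5]{K1}. It writes $(f_n)$ as an orbit of a transfer operator on $L^1$. To obtain $c>0$ it shows that the operator does not increase distances to $h_\beta$, approximates $h_\beta$ by bounded densities, and reaches a contradiction by following their orbits. To identify $\overline f/c$ it shows that this function is a fixed point, and then relies on the uniqueness of the self-similar measure.

We keep two ideas from that proof. One is the bound for $f_n(x)$ by the measure of an interval around $x$ \cite[Lemma 3.4]{K1}, which goes back to an argument of Peres in \cite[Appendix C]{PW}. The other is to apply the subadditivity of $\limsup$ to the recursion for $f_n$ \cite[Lemma 3.5]{K1}.

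Our observation is that the count behind Peres's bound can do the rest. The two sides of his bound have integrals exactly $1$ and $2$, so Fatou's lemma applied to their difference gives $c\ge1$ together with $c\le2$. (This use of Fatou's lemma is familiar from the generalised dominated convergence theorem \cite{Pratt}.) The same count, made for an interval instead of a point, identifies the density. The operator, the $L^1$ estimate, the approximation argument and the uniqueness theorem are then all unnecessary. We do not even use the self-similarity equation for $\nu_\beta$ or $h_\beta$.

\section{A Counting Inequality}\label{Counting}
We use Lebesgue's differentiation theorem in its usual form \cite[Theorem 7.14]{RudinRC}: if $\mu$ is a finite Borel measure on $\mathbb R$ then, as $r\to0$, the ratio $\mu[x-r,x+r]/2r$ converges Lebesgue almost everywhere to the density of the absolutely continuous part of $\mu$. Let $h$ be this density for $\mu=\nu_\beta$. Thus $\int h\le1$, with equality exactly when $\nu_\beta$ is absolutely continuous.

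\begin{lemma}\label{count}
For all $a\le b$ and all $n$,
\[
2^{-n}\,\#\{w\in\{0,1\}^n: I_w\text{ meets }[a,b]\}\le\nu_\beta[a-r_n,b+r_n].
\]
\end{lemma}
\begin{proof}
The cylinders of these words are disjoint, each has measure $2^{-n}$, and $\pi_\beta$ maps each of them into $[a-r_n,b+r_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first apply the lemma to a point. With $a=b=x$ it reads
\[
f_n(x)\le g_n(x):=\frac{\nu_\beta[x-r_n,x+r_n]}{r_n}.
\]
Here $\int f_n=1$, while $\int g_n=2$ by Fubini's theorem, and $g_n\to2h$ almost everywhere. So $\overline f\le2h$ almost everywhere, and Fatou's lemma for the functions $g_n-f_n\ge0$ gives $\int(2h-\overline f)\le1$. Therefore
\begin{equation}\label{mass}
2\int h-1\le c\le2\int h\le2.
\end{equation}

We next apply the lemma to an interval. For $w$ of length $n$, a word $wv$ begins an expansion of $x$ exactly when $v$ begins an expansion of $\beta^n(x-s_w)$. Hence $f_{n+k}(x)=\sum_w(\beta/2)^nf_k(\beta^n(x-s_w))$, and taking the $\limsup$ in $k$ gives
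\[
\overline f(x)\le\sum_{w\in\{0,1\}^n}\left(\frac\beta2\right)^n\overline f\big(\beta^n(x-s_w)\big).
\]
The term indexed by $w$ vanishes outside $I_w$ and has integral $2^{-n}c$. By the lemma, $\int_a^b\overline f\le c\,\nu_\beta[a-r_n,b+r_n]$. Letting $n\to\infty$ we get $\int_a^b\overline f\le c\,\nu_\beta[a,b]$, and so by differentiation
\begin{equation}\label{shape}
\overline f\le c\,h\quad\text{almost everywhere.}
\end{equation}

If $\nu_\beta$ is absolutely continuous then $\int h=1$, and \eqref{mass} says that $1\le c\le2$. Conversely, suppose that $0<c<\infty$. Integrating \eqref{shape} gives $c\le c\int h\le c$, so equality holds throughout. Thus $\int h=1$, which means that $\nu_\beta$ is absolutely continuous, and $\overline f=c\,h$ almost everywhere.
\end{proof}

\section{Convergence of the normalised counts}\label{Convergence}
We now prove Theorem \ref{conv}. If $\nu_\beta$ is singular then $c=0$ by \eqref{mass}, so $f_n\to0$ almost everywhere. Assume from now on that $\nu_\beta$ is absolutely continuous. Then $\beta$ is not a Pisot number \cite{Erdos}. Pisot's theorem \cite[Chapter I]{Salem} states that, for a non-integer $\beta>1$ which is not a Pisot number,
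\begin{equation}\label{pisot}
\sum_{j=0}^\infty\sin^2(\pi\beta^j\xi)=\infty\quad\text{for every real }\xi\ne0.
\end{equation}

The distribution function $F$ of $\nu_\beta$ satisfies $F'=h_\beta$ almost everywhere. So it is enough to fix a point $x$ at which $F$ has a finite derivative $D$, and to show that $f_n(x)\to D$. We magnify the finite sums around $x$ by setting
\[
\mu_n:=\left(\frac\beta2\right)^n\sum_{w\in\{0,1\}^n}\delta_{\beta^n(s_w-x)},\qquad\text{so that}\qquad f_n(x)=\frac{\mu_n[-r_0,0]}{r_0}.
\]
The first $n$ digits of a random sequence are independent of the rest, so for $a<b$
\[
(\mu_n*\nu_\beta)(a,b]=\beta^n\big(F(x+b\beta^{-n})-F(x+a\beta^{-n})\big)\to D(b-a).
\]
Also $\mu_n(a,b]\le(\mu_n*\nu_\beta)(a,b+r_0]$, since $\nu_\beta$ is carried by $[0,r_0]$. Hence every subsequence of $(\mu_n)$ has a further subsequence which converges vaguely, that is, against continuous functions of compact support. Let $K$ be the set of these limits and let $\lambda$ be Lebesgue measure. As $\nu_\beta$ has compact support, each $\mu\in K$ satisfies
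\begin{equation}\label{limit}
\mu*\nu_\beta=D\lambda,\qquad\mu(a,b]\le D(b-a+r_0).
\end{equation}

Two lemmas show that $\mu=D\lambda$. The first uses \eqref{pisot} to control a product of cosines, as in Salem's work on the Fourier transform of $\nu_\beta$ \cite{Salem}. The second follows the distributional proof of Wiener's Tauberian theorem \cite[Chapter 9]{RudinFA}. We write $e_\xi(t):=e^{-2\pi i\xi t}$.

\begin{lemma}\label{means}
For every $\xi\ne0$,
\[
A(\xi):=\sup_{\mu\in K}\,\limsup_{R\to\infty}\frac1{2R}\left|\int_{[-R,R]}e_\xi\,d\mu\right|=0.
\]
\end{lemma}
\begin{proof}
Appending a digit to each word shows that
\[
\int\phi\,d\mu_n=\frac\beta2\int\big(\phi(\beta t)+\phi(\beta t+1)\big)\,d\mu_{n-1}(t).
\]
If $\mu_{n_j}\to\mu$, pass to a subsequence along which $\mu_{n_j-1}\to\mu'\in K$. The same identity then links $\mu$ and $\mu'$ for continuous $\phi$ of compact support, and hence for bounded Borel $\phi$ of compact support. Taking $\phi=e_\xi\chi_{[-R,R]}$ gives
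\[
\int_{[-R,R]}e_\xi\,d\mu=\beta\,\frac{1+e^{-2\pi i\xi}}2\int_{[-R/\beta,R/\beta]}e_{\beta\xi}\,d\mu'+O(1),
\]
where the error comes from shifting an interval by $1/\beta$ and is bounded by \eqref{limit}. Thus $A(\xi)\le|\cos(\pi\xi)|A(\beta\xi)$. Since $A\le D$ by \eqref{limit}, iteration gives
\[
A(\xi)\le D\prod_{j=0}^\infty|\cos(\pi\beta^j\xi)|,
\]
and the product is zero by \eqref{pisot}.
\end{proof}

\begin{lemma}\label{flat}
$K=\{D\lambda\}$.
\end{lemma}
\begin{proof}
Let $\mu\in K$ and $\sigma:=\mu-D\lambda$. Take a Schwartz function $\psi$ whose Fourier transform has compact support, and put $u:=\psi*\sigma$. By \eqref{limit}, $u$ is bounded and $u*\nu_\beta=0$. So the distribution $\hat u=\hat\psi\hat\sigma$ has compact support and satisfies $\hat\nu_\beta\hat u=0$. Because $\hat\nu_\beta$ is entire and $\hat\nu_\beta(0)=1$, the support of $\hat u$ is a finite set $Z$ not containing $0$. Therefore
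\[
u(t)=\sum_{\xi\in Z}p_\xi(t)e^{2\pi i\xi t}
\]
for some polynomials $p_\xi$. These are constants, since otherwise dividing the bounded function $u$ by the highest power of $t$ would produce a non-zero trigonometric polynomial tending to $0$ at infinity. By Fubini's theorem,
\[
p_\xi=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Ru(t)e_\xi(t)\,dt
=\lim_{R\to\infty}\int\psi(s)e_\xi(s)\left(\frac1{2R}\int_{[-R-s,R-s]}e_\xi\,d\sigma\right)ds.
\]
By \eqref{limit} the bracket is bounded uniformly in $s\in\mathbb R$ and $R\ge1$, and for fixed $s$ it differs by $O(1/R)$ from its value at $s=0$. That value tends to $0$, by Lemma \ref{means} for $\mu$ and by direct integration for $\lambda$. Dominated convergence now gives $p_\xi=0$. Hence $\hat\psi\hat\sigma=0$ for every such $\psi$, and so $\sigma=0$.
\end{proof}

It follows that $\mu_n\to D\lambda$ vaguely. The limit has no atoms, so $f_n(x)=\mu_n[-r_0,0]/r_0\to D$, which proves Theorem \ref{conv}.

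When $D>0$, the same limit shows that the points $\beta^n(x-s_w)$ which lie in $I_\beta$ equidistribute there. For absolutely continuous $\nu_\beta$ and almost every $x$ this was conjectured in \cite[Section 5]{K2}. A footnote there mentions progress announced by Bandt, which we have not seen.

\section{Further Questions}
Theorem \ref{conv} shows that $c$ is always $0$ or $1$. Can this be proved as directly as Theorem \ref{main}, with no appeal to the arithmetic of $\beta$?

The compactness argument of section \ref{Convergence} gives no rate. It would be interesting to know how quickly $f_n$ approaches $h_\beta$ for typical $\beta$.

\begin{thebibliography}{99}
\bibitem{Baker} S. Baker, Approximation properties of $\beta$-expansions, arXiv:1409.2744.
\bibitem{Erdos} P. Erd\H{o}s, On a family of symmetric Bernoulli convolutions, \emph{Amer. J. Math.} 61 (1939), 974--976.
\bibitem{FS} D.-J. Feng and N. Sidorov, Growth rate for beta-expansions, \emph{Monatsh. Math.} 162 (2011), 41--60.
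\bibitem{K1} T. Kempton, Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions, \emph{Monatsh. Math.} 171 (2013), 189--203. Numbering as in arXiv:1203.5698.
\bibitem{K2} T. Kempton, Sets of $\beta$-expansions and the Hausdorff measure of slices through fractals, \emph{J. Eur. Math. Soc.} 18 (2016), 327--351. Numbering as in arXiv:1307.2091.
\bibitem{LPS} E. Lindenstrauss, Y. Peres and W. Schlag, Bernoulli convolutions and an intermediate value theorem for entropies of $K$-partitions, \emph{J. Anal. Math.} 87 (2002), 337--367.
\bibitem{MS} R. D. Mauldin and K. Simon, The equivalence of some Bernoulli convolutions to Lebesgue measure, \emph{Proc. Amer. Math. Soc.} 126 (1998), 2733--2736.
\bibitem{PW} M. Pollicott and H. Weiss, The dimensions of some self-affine limit sets in the plane and hyperbolic sets, \emph{J. Stat. Phys.} 77 (1994), 841--866.
\bibitem{Pratt} J. W. Pratt, On interchanging limits and integrals, \emph{Ann. Math. Statist.} 31 (1960), 74--77.
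\bibitem{RudinRC} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.
\bibitem{RudinFA} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem{Salem} R. Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath, 1963.
\bibitem{Solomyak} B. Solomyak, On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem), \emph{Ann. of Math.} 142 (1995), 611--625.
\end{thebibliography}

\end{document}
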